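# Finite-state relays achieve the capacity of arbitrarily long line networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a line of $L$ noisy channels of capacity $C$ whose relays have $B$ bits of memory. On erasure and binary symmetric channels, batched codes of fixed block length, such as BATS codes, have rates that decay exponentially in $L$. We show that this decay is avoidable. For every discrete memoryless channel, $B=O(\varepsilon^{-2}\log(1/\varepsilon))$ bits suffice for rate $C-\varepsilon$, however large $L$ is. We prove a matching lower bound, already for $L=2$, for a class that includes erasure and binary symmetric channels. For these channels the capacity with $B$-bit relays is $C-\Theta(\sqrt{\log B/B})$, uniformly in $L\ge2$.

## 1. Introduction

Yang and Yeung [1] introduced BATS codes so that router-like devices with constant storage could approach the min-cut capacity. Their storage is constant in the file size but not in the network size: at a fixed batch size, the rate tends to zero as the number of hops grows. We ask whether relays of one fixed size can approach capacity over any number of hops, and how large they must be.

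**Model.** Nodes $0,\dots,L$ are joined in a line by independent copies of a discrete memoryless channel $W:\mathcal X\to\mathcal Y$ of capacity $C>0$. There is no feedback. The source $0$ and the destination $L$ are unrestricted.

Every other node is a *$B$-bit relay*: a deterministic, time-invariant automaton with at most $2^B$ states, which reads one symbol and sends one symbol per channel use. Clocks and counters are part of the state. As in [2–4], different relays may use different rules. Let $C_L(B)$ be the supremum of the achievable rates. Logarithms are to base 2.

**Previous results.** Niesen, Fragouli and Tuninetti [2] showed that relays that process blocks of a fixed length separately achieve at most the zero-error capacity as $L\to\infty$. They also showed that blocks of length $O(\log L)$ give any rate below $C$. When the zero-error capacity is zero, the best known codes are as follows (see [3,4]).

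| Relay memory | Rate |
|---|---|
| $O(1)$ | $e^{-\Theta(L)}$ |
| $O(\log\log L)$ | $\Theta(1/\log L)$ |
| $O(\log L)$ | any rate below $C$ |

Yang and Wang [3] and Wang, Yang, Dong and Zhang [4] proved that the first two rates are optimal for batched codes of bounded block length and bounded batch size, respectively. For general codes they record the min-cut as the best known upper bound. The paper [3] describes the general problem as open and asks whether its bounds hold without the batch structure. The exact finite-buffer analysis in [5] concerns erasure links with feedback.

**New results.**

**Theorem 1.** For every $W$ there is a constant $c_1$ such that, for all small $\varepsilon>0$ and $B\ge c_1\varepsilon^{-2}\log(1/\varepsilon)$,
$$C_L(B)\ge C-\varepsilon\qquad\text{for every }L.$$
The relays come from a list that depends only on $W$ and $\varepsilon$, and whose length is bounded by an absolute constant. A file of $\kappa$ bits is delivered in $\kappa/(C-\varepsilon)+O(BL)$ channel uses, with error probability tending to $0$ as $\kappa+L\to\infty$.

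So the answer to the question in [3] is no. Structurally, our relays differ from batched ones only in that an outgoing block depends on three consecutive incoming blocks. Delay linear in $L$ was known for relays of growing memory [6,7].

Following [3], call $W$ *canonical* if some output $y^*$ has $W(y^*|x)>0$ for all $x$. Packet erasure channels and binary symmetric channels are canonical.

**Theorem 2.** For every canonical $W$ there is $c_2>0$ such that, for all small $\varepsilon$ and all $L\ge2$, the inequality $C_L(B)>C-\varepsilon$ implies $B\ge c_2\varepsilon^{-2}\log(1/\varepsilon)$. This holds even if only the first relay has bounded memory, and its rule may vary with time and with the code.

For canonical channels and large $B$, the two theorems give
$$C_L(B)=C-\Theta\Big(\sqrt{\tfrac{\log B}{B}}\Big)\qquad\text{uniformly in }L\ge2 .$$

**Corollary 3.** Consider finite directed networks of independent discrete memoryless channels, with bounded alphabets and link capacities bounded below by a positive constant. Unicast at $1-\varepsilon$ times the min-cut is achievable with $O(\varepsilon^{-2}\log(1/\varepsilon))$ bits of relay memory per incident link, independently of the network. The same holds for multicast on a tree of identical channels, with any number of receivers.

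**Method and credit.** We read position in the data stream as space and the hop number as time. The relays then execute a fault-tolerant program on the stream.

Hierarchical simulation in one dimension is due to Tsirelson [8] and Gács [9], and majority voting to von Neumann. Codes of growing length are used to keep the rate constant in [9–11]. Fault tolerance under global control appears in [12]. Gács's automaton suggests that some positive rate is possible with constant memory, but we do not use his theorem.

Our construction carries out the error correction with sparse sets of positions. Any number of such sets can be packed into one if they are sparse enough, so the working storage of all levels fits in six sets. Block boundaries are regenerated from the level above, so they never need local repair. The converse combines a change of measure with an extrinsic-information argument in the style of [13].

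Besides basic facts of information and coding theory, we use the random coding bound [14, §5.6 and Problem 5.23]:

**(RC)** There is $a>0$, depending only on the alphabet sizes, such that for all $n$ and $0<\delta<C$ there is a length-$n$ code with at least $2^{n(C-\delta)}$ words and maximal error probability at most $4\cdot2^{-an\delta^2}$.

## 2. An abstract machine

A set $A\subset\mathbb Z$ is *$w$-separated* if distinct points of $A$ are at distance at least $w$. For any set $X$, let $\operatorname{thin}_w(X)$ be $X$ without those points that have another point of $X$ at distance less than $w$. This set is $w$-separated.

A map between tuples of sets has *radius $R$* if it commutes with translations and its output at $j$ depends only on its input on $[j-R,j+R]$.

**States.** The machine $\mathfrak M(r,w,P,\mu,I)$ has integer parameters $r,w\ge2$, $\mu\ge100w$, and $P$ a positive multiple of $\mu$. The set $I\subset\mathbb Z$ satisfies $I+\mu=I$. A state consists of:

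- *registers* $A_1,\dots,A_r$, each a $w$-separated set;
- a *tape* $d:I\to\mathbb F_2$.

We call $H=A_1$ the *head* and $M=A_2$ the *marker*. *Cell $k$* is the interval $[kP,(k+1)P)$.

**Instructions.** A program is a finite sequence of instructions of three kinds.

- COMPUTE $f$ applies to the registers a map $f$ of radius $w$, from $r$-tuples of $w$-separated sets to such tuples.
- READ deletes from $H$ the points $j$ with $d(j)=0$.
- FLIP complements $d(j)$ for all $j\in H\cap I$.

The *elementary* instructions are READ, FLIP, the identity, and those that overwrite one register by $\emptyset$, $A$, $A\pm1$, $A\cap A'$, $A\setminus A'$ or $\operatorname{thin}_w(A\cup A')$, where $A,A'$ are registers. Longer translations are always made by unit shifts.

**Runs with faults.** Consider states $x_0,x_1,\dots$, where step $s$ executes instruction $s$ and leads from $x_{s-1}$ to $x_s$. A *site* is a pair $(s,k)$ of a step and a cell. It is *aligned* if the marker of $x_{s-1}$ agrees with $\mu\mathbb Z$ on cells $k-2,\dots,k+2$.

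Let $F\subset G$ be sets of sites. Elements of $G$ are *faults*, and elements of $F$ are *severe faults*. The sequence of states is a *run with faults $(F,G)$* if every site satisfies the following.

**(R1)** If $(s,k)\notin F$, the registers on cell $k$ are updated correctly by COMPUTE and are unchanged by FLIP. Under READ they are unchanged, except that $H$ may lose points.

**(R2)** If $(s,k)\notin G$ and $(s,k)$ is aligned, then for every $j\in I$ in cell $k$:

- $d(j)$ changes if and only if the instruction is FLIP and $j\in H$;
- READ keeps a point $j\in H$ if and only if $d(j)=1$.

Nothing else is promised. In particular, the tape may be lost wherever the marker is wrong.

**Simulation.** Let a *lower* and an *upper* machine have cell sizes $P$ and $P'$, with $P\mid P'$. A simulation consists of maps Enc from upper to lower states and Dec from lower to upper states, together with a replacement of each upper instruction by a *block* of $T$ lower instructions. We pad blocks at the start with identities, so that all have the same length $T\ge P'/P$.

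For an upper site $v=(S,K)$, let $N(v)$ be the set of lower sites in blocks $S-1$ and $S$ that lie within upper cells $K-3,\dots,K+3$. Each lower site belongs to at most $\Delta=14$ of these sets.

We require the following. Take any run of a translated program that starts at $\operatorname{Enc}(y_0)$, has faults $(F,G)$, and ends at $x$. Then there is a run of the upper program from $y_0$ to $\operatorname{Dec}(x)$, with the faults $(F',G')$ specified in the relevant lemma.

In all three simulations below, only the last instruction of a block writes the lower marker. The decoded tape on an upper cell depends only on the lower tape on that cell. Registers that Enc does not specify start empty.

## 3. Three simulations

The first simulation supplies more registers. The second makes the registers more reliable, and the third makes the tape more reliable.

### 3.1 Packing

**Lemma 4.** For every $r$ there is $c$ such that, if $100cw\le\mu$, then $\mathfrak M(6,w,P,\mu,I)$ simulates $\mathfrak M(r,cw,P,\mu,I)$ using only elementary instructions. Here $T=P^{O_r(1)}$ and
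$$F'=\{v:N(v)\cap F\ne\emptyset\},\qquad G'=\{v:N(v)\cap G\ne\emptyset\}.$$

*Proof.* **The code.** Put $m=2r+1$, $c=2^{rm+1}$ and $w'=cw$. Index the numbers $2w,4w,\dots,2^{rm}w$ as $\delta_{a,i}$, with $1\le a\le r$ and $1\le i\le m$. A nonzero difference of two of these numbers determines both of them. For a tuple $A$ of $w'$-separated sets and a set $X$, define
$$E(A)=\operatorname{thin}_w\bigcup_{a,i}(A_a+\delta_{a,i}),$$
$$D_a(X)=\operatorname{thin}_{w'}\{x:\ x+\delta_{a,i}\in X\text{ for more than }r\text{ indices }i\}.$$
The maps $E$ and $D=(D_a)_a$ have radii $w'$ and $2w'$.

We claim that $D(E(A))=A$. Fix $a$ and $x$. Say that $i$ *clashes* if
$$|x+\delta_{a,i}-y-\delta_{b,k}|<w\quad\text{for some }(b,k)\ne(a,i)\text{ and }y\in A_b .$$
This forces $|x-y|<w'/2$, so $b$ determines $y$. The difference $\delta_{b,k}-\delta_{a,i}$ is then the unique multiple of $2w$ at distance less than $w$ from $x-y$, and it determines $i$. So at most $r$ indices clash. For each of the other indices, of which there are at least $r+1$, we have $x+\delta_{a,i}\in E(A)$ exactly when $x\in A_a$. The claim follows.

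**Table lookup.** Name the six lower registers $H,M,X,U,V,Y$. Let $g$ be a map of radius $R\le4w'$ from pairs of $w$-separated sets to $w$-separated sets. We compute $g(X,H)$ as follows.

Clear $Y$. Go through all pairs $(\pi,\pi')$ of $w$-separated subsets of $[-R,R]$ with $0\in g(\pi,\pi')$. There are $P^{O_r(1)}$ pairs, because $R/w\le4c$. None is $(\emptyset,\emptyset)$, since $g(\emptyset,\emptyset)$ is translation invariant and separated, hence empty.

For each pair, build in $V$ the set of positions $j$ at which $(X-j,H-j)$ agrees with $(\pi,\pi')$ on $[-R,R]$. To do this, start from one translate $X-x$ with $x\in\pi$, or $H-x$ with $x\in\pi'$. Then intersect with or subtract each translate $X-x$ and $H-x$, $|x|\le R$, making each afresh in $U$. Set $Y\leftarrow\operatorname{thin}_w(Y\cup V)$. After the last pair, copy $Y$ to the target register.

Suppose no severe fault touches $[j-R-w,j+R+w]$ during the lookup. Then every $V$ is correct within distance $w$ of $j$. There $Y\cup V$ stays inside the separated set $g(X,H)$, so thinning never deletes $j$. The result at $j$ is therefore correct.

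**The simulation.** Enc sets $X=E(A)$ and $M=A_2$. Dec returns $D(X)$. Both leave the tape as it is. A block has four stages.

1. Set $H\leftarrow D_1(X)$.
2. If the upper instruction is READ or FLIP, execute it.
3. Set $X\leftarrow E(A^*)$. Here $A^*=f(D(X))$ for COMPUTE $f$, and $A^*=D(X)$ for FLIP. For READ, $A^*$ is $D(X)$ with its first register intersected with $H$.
4. Set $M\leftarrow D_2(X)$.

Stages 1, 3 and 4 are lookups. The upper run consists of the decoded states at the ends of the blocks. The radii involved sum to less than $20w'<P$. So if $N(S,K)$ has no severe fault, the identity $D\circ E=\mathrm{id}$ gives (R1) at $(S,K)$.

Suppose $N(S,K)$ has no fault and $(S,K)$ is aligned. By stage 4 of block $S-1$, or by Enc, the lower marker equals the upper marker on cells $K-2,\dots,K+2$. So lower cell $K$ is aligned throughout block $S$. In stage 2 the lower and upper heads agree on that cell. This gives (R2). ∎

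### 3.2 Voting

**Lemma 5.** For all $r,t$ there is $r'$ such that, with $m=6t+1$, the machine $\mathfrak M(r',w,P,\mu,I)$ simulates $\mathfrak M(r,w,4mP,\mu,I)$. Here $T=O_t(P)$ and
$$F'=\{v:|N(v)\cap F|>t\},\qquad G'=\{v:N(v)\cap G\ne\emptyset\}.$$

*Proof.* Use banks $X_1,\dots,X_m$, $Y_1,\dots,Y_m$ and $Z_0,\dots,Z_m$ of $r$ registers each. The lower head is the first register of $Z_0$. The lower marker is one further register.

Enc sets $X_i=A+3iP$ and $M=A_2$. Dec returns the pointwise majority of the $X_i-3iP$. A majority of $w$-separated sets is $w$-separated, because any two of its points lie in a common set. The tape is left as it is, and the upper run again consists of the decoded states.

To *load* is to set $Z_i\leftarrow X_i-3iP$ for all $i\ge1$ and put their majority in $Z_0$. A *pass* for an instruction has $m$ rounds. Round $i$ loads, executes the instruction on $Z_0$, shifts $Z_0$ by $3iP$, and copies it to $Y_i$. A FLIP is executed in round 1 only. After the last round, every $Y_i$ is copied to $X_i$.

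A block consists of one pass for the upper instruction and $t+1$ passes for the identity. It ends by loading and copying the second register of $Z_0$ to $M$. We count the padding and this ending as parts of the adjacent passes.

Fix $(S,K)$ with at most $t$ severe faults in $N(S,K)$. A *bit* is the membership of one position in one upper register, and it has $m$ stored copies. Call it *settled* if all but at most $2t$ copies agree.

We consider bits within distance $w$ of upper cell $K$. The work on such a bit stays within distance $3mP+w$ of its position, so only faults in $N(S,K)$ matter. Its copies are $3P$ apart, so one fault hits at most one of them.

Consider a pass containing $q\le t$ severe faults, and an output bit whose input bits are settled at the start. During the rounds, each input bit has at most $2t+q<m/2$ wrong copies. So each round free of severe faults writes a correct copy of the output bit. At most $q$ rounds contain a severe fault, and at most $q$ further copies are hit after being written. The output bit therefore ends settled, with the correct value. For READ, this argument applies to every bit other than a head bit of value 1, and (R1) places no condition on those.

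An identity pass without severe faults settles every bit, whatever the initial state. Block $S-1$ contains such a pass, and its later passes keep the bits settled. Thus the bits are settled at the start of block $S$. For $S=1$ this holds by Enc. Applying the previous paragraph to the passes of block $S$ proves (R1).

Suppose $N(S,K)$ has no fault and $(S,K)$ is aligned. The end of block $S-1$, or Enc, makes the lower marker equal to $\mu\mathbb Z$ on upper cells $K-1,K,K+1$. Every lower cell inside upper cell $K$ is then aligned throughout block $S$. A FLIP is executed exactly once, with the correct head. A READ gives the correct result on $I$ in every round. This proves (R2). ∎

### 3.3 Scrubbing

**Lemma 6.** For every $t$ there is $r'$ such that, for all large $P$, the machine $\mathfrak M(r',w,P,\mu,I)$ simulates $\mathfrak M(6,w,P^2,P^2,I')$. The density of $I'$ is at least $1-8t(\log P)/P$ times that of $I$. Here $T=P^{O_t(1)}$ and
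$$F'=\{v:N(v)\cap F\ne\emptyset\},\qquad G'=F'\cup\{v:|N(v)\cap G|>t\}.$$

*Proof.* **The code.** By the Gilbert–Varshamov bound there is a binary linear code $\mathcal C$ of length $P$, distance greater than $8t$, and codimension $\rho\le8t\log P$. Number the coordinates $0,\dots,P-1$ so that those below $P-\rho$ form an information set. Let $g_i$ be the corresponding systematic generator rows.

Give coordinate $i$ the weight $1+2^{-i-1}$. Distinct vectors then have distinct total weights, and a vector with fewer ones is lighter. Let $e(z)$ be the lightest vector in $z+\mathcal C$, and put $\hat z=z+e(z)$. Two properties follow.

(i) If $z$ is within Hamming distance $4t$ of a codeword, that codeword is $\hat z$.

(ii) Replacing $z_i$ by $\hat z_i$ does not change $\hat z$. Indeed, if $z_i\neq\hat z_i$, the weighted distance to $\hat z$ drops by the weight of coordinate $i$, and no other distance drops by more.

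For each upper cell $K$ and each $x\in I\cap[0,P)$, form the *word*
$$z=\big(d(KP^2+x+iP)\big)_{0\le i<P}.$$
It has one coordinate in each lower cell of upper cell $K$. Let $I'$ be the set of information positions of all these words. Enc extends the upper tape to codewords, and Dec returns the information bits of each $\hat z$.

The six upper registers, including the upper head $H'$ and marker $M'$, are stored directly in six lower registers other than $H$ and $M$. Enc also sets
$$M=\operatorname{thin}_w\bigcup_{0\le i<P^2/\mu}(M'+i\mu).$$

**Processors.** Regard each $y\in M'$ as a processor with $O_t(1)$ bits of memory. Each bit is the membership of $y$ in a scratch register. Such a register is intersected with $M'$ whenever it is written, so Boolean operations on the bits are legal instructions.

For any offset $0\le u<P^2$, all processors can simultaneously do any of the following in $O(P^2)$ instructions.

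- Read $d(y+u)$: set $H\leftarrow M'+u$, execute READ, and shift back.
- Flip $d(y+u)$ if a given bit is 1: shift that bit's register into $H$ and execute FLIP.
- Test whether $y+u\in H'$, or conditionally delete $y+u$ from $H'$, by shifts and set operations.

A processor can therefore evaluate $e(z)_i$ in $P^{O_t(1)}$ instructions. It goes through the at most $2^\rho$ syndromes for which this bit is 1. For each, it tests whether $z$ has that syndrome, one parity check at a time.

**The simulation.** A block has three stages.

1. Each processor makes $t+1$ *sweeps* over each of its words. A sweep consists of one *correction* for each $i=0,\dots,P-1$: evaluate $e(z)_i$, and flip $z_i$ if the value is 1.
2. Execute the upper instruction.
   - For COMPUTE $f$, apply $f$ to the six stored registers.
   - For FLIP, go through the words and information indices $i$. Add $g_i$ to the word if the corresponding position is in $H'$.
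   - For READ, evaluate each information bit $\hat z_i$ a total of $2t+1$ times. Delete the corresponding position from $H'$ if the majority is 0.
3. Clear a scratch register $Y$. Set $Y\leftarrow\operatorname{thin}_w(Y\cup(M'+i\mu))$ for $0\le i<P^2/\mu$. Finally set $M\leftarrow Y$.

The registers of the upper run are the six stored registers at the ends of the blocks. They are written only in stage 2, so (R1) is immediate.

**The tape.** Call $(S,K)$ *protected* if it is aligned and not in $G'$. Fix such a site. Then $N(S,K)$ contains no severe fault and at most $t$ faults.

At the start of block $S$, $M'$ equals $P^2\mathbb Z$ on upper cells $K-2,\dots,K+2$. So stage 3 of block $S-1$, or Enc, has made $M=\mu\mathbb Z$ on upper cell $K$ and on two lower cells on each side. Thinning deletes nothing there, since the union being formed is locally $\mu\mathbb Z$. Hence every lower cell in upper cell $K$ is aligned throughout block $S$. The only processor that accesses these cells is $y=KP^2$.

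Fix a word $z$ in upper cell $K$. A fault changes at most one coordinate of $z$ directly. It also spoils at most one correction, which changes at most one more coordinate. By (i), a fault-free correction never moves $z$ away from a codeword within distance $4t$. We obtain three facts.

(a) Some sweep over $z$ is fault-free, and by (ii) it turns $z$ into a codeword $z^*$. For the rest of stage 1, $z$ stays within distance $2t$ of $z^*$.

(b) If $z$ began the block within distance $2t$ of a codeword, it stays within $4t$ of that codeword during stage 1. That codeword is therefore $z^*$.

(c) In a READ, at least $t+1$ of the evaluations of each $\hat z_i$ are fault-free and return $z_i^*$. In a FLIP, the correct rows $g_i$ are added, apart from the direct effects of faults. So the block ends with $z$ within distance $2t$ of the codeword that encodes the correct update of the information bits of $z^*$.

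We now define the tape of the upper run. At the initial and final times it is given by Dec. At an intermediate time $S$, define it on cell $K$ as follows:

- if $(S,K)$ is protected, decode the lower tape at the end of block $S$;
- otherwise, decode the lower tape after stage 1 of block $S+1$.

Let $(S,K)$ be protected. The upper tape on cell $K$ at time $S-1$ consists of the information bits of the words $z^*$. This follows from (b) and (c) if $S=1$ or $(S-1,K)$ is protected, and from (a) and the definition otherwise. Now (c) gives (R2) at $(S,K)$. At other sites (R2) requires nothing. ∎

## 4. Proof of Theorem 1

### 4.1 The hierarchy

Fix $t=4\Delta^5$ and $m=6t+1$. Let $r_1$ be the number of registers needed in Lemma 6. Let $r_2$ be the number needed in Lemma 5 for $r=r_1$. Let $c$ be the constant of Lemma 4 for $r=r_2$. All of these are absolute constants.

Take $P_0$ large, $w_0=\lfloor P_0/(100c)\rfloor$ and $I_0=\mathbb Z$. Define
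$$w_{\ell+1}=cw_\ell,\qquad P_{\ell+1}=(4mP_\ell)^2,\qquad \mathfrak M_\ell=\mathfrak M(6,w_\ell,P_\ell,P_\ell,I_\ell),$$
where $I_{\ell+1}$ is supplied by Lemma 6. Then $100cw_\ell\le P_\ell$ and $P_{\ell+1}\le P_\ell^3$ for all $\ell$. By Lemmas 4, 5 and 6, each machine in the list
$$\mathfrak M_\ell,\qquad \mathfrak M(r_2,cw_\ell,P_\ell,P_\ell,I_\ell),\qquad \mathfrak M(r_1,cw_\ell,4mP_\ell,P_\ell,I_\ell),\qquad \mathfrak M_{\ell+1}$$
simulates the next. Summing the losses in Lemma 6 gives, for every $\ell$,
$$\operatorname{density}(I_\ell)\ge1-O\big((\log P_0)/P_0\big).\tag{1}$$

For a site $v$ of $\mathfrak M_{\ell+1}$, let $N^3(v)$ be the set of sites of $\mathfrak M_\ell$ obtained by applying $N$ three times. Let $T_\ell$ be the number of steps of $\mathfrak M_0$ per step of $\mathfrak M_\ell$. For an absolute constant $\beta\ge1$,
$$|N^3(v)|\le P_\ell^\beta,\qquad P_{\ell+1}/P_\ell\le T_{\ell+1}/T_\ell\le P_\ell^\beta .$$

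Call a random set *$p$-sparse* if, for every $q$, it contains any given $q$ distinct elements with probability at most $p^q$.

**Lemma 7.** If the fault set of $\mathfrak M_\ell$ is $P_\ell^{-4\beta}$-sparse, then that of $\mathfrak M_{\ell+1}$ is $P_{\ell+1}^{-4\beta}$-sparse.

*Proof.* Let $v$ be a fault of $\mathfrak M_{\ell+1}$. There are two cases.

- $N(v)$ contains a severe fault of the third machine. This requires more than $t$ faults of the second machine, hence more than $t/\Delta$ faults of $\mathfrak M_\ell$.
- $N(v)$ contains more than $t$ faults of the third machine. These require more than $t/\Delta$ faults of the second, hence more than $t/\Delta^2$ faults of $\mathfrak M_\ell$.

In both cases $N^3(v)$ contains at least $t/\Delta^2$ faults. Each site lies in at most $\Delta^3$ of the sets $N^3(v)$. So $q$ given faults of $\mathfrak M_{\ell+1}$ require at least $qt/\Delta^5=4q$ faults among at most $qP_\ell^\beta$ given sites. The probability of this is at most
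$$\Big(\frac{e\,qP_\ell^\beta}{4q}\Big)^{4q}P_\ell^{-16\beta q}\le P_\ell^{-12\beta q}\le P_{\ell+1}^{-4\beta q}.\qquad∎$$

### 4.2 The relays

Let $n=\lceil c_0\varepsilon^{-2}\log(1/\varepsilon)\rceil$ and $P_0=\lceil n(C-\varepsilon/2)\rceil$, where $c_0$ is a large constant. For small $\varepsilon$ we have $\varepsilon^{-2}\le P_0\le\varepsilon^{-3}$. Use on every link the code from (RC) with $\delta=\varepsilon/4$. If $c_0$ is large enough, its error probability $p$ satisfies $(3p)^{1/3}\le P_0^{-4\beta}$.

One cell of $\mathfrak M_0$ contains $P_0$ tape bits and $O(1)$ register points. It is described by $P_0+O(\log P_0)$ bits, so it fits in one codeword, which we call a *packet*. A decoded packet that describes no cell is replaced by a default one.

Imagine first that the packet streams are infinite in both directions. Node $s$ applies instruction $s+1$ to the state $x_s$ and sends the result cell by cell. The state $x_{s+1}$ is obtained from the decoded packets by applying $\operatorname{thin}_{w_0}$ to each register.

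Since $2w_0\le P_0$, outgoing packet $k$ is a fixed function of incoming packets $k-1,k,k+1$. A relay thus stores $O(1)$ packets and a counter modulo $n$. It is a time-invariant automaton with $O(n)$ bits, determined by its one instruction. Only elementary instructions on six registers will occur, so the number of relay types is bounded by an absolute constant.

Let $F=G$ be the set of sites $(s,k)$ for which one of the packets $k-1,k,k+1$ on link $s$ is decoded wrongly. Then $x_0,x_1,\dots$ is a run of $\mathfrak M_0$ with these faults.

The set of wrongly decoded packets is $p$-sparse, as one sees by conditioning on the links in order. Among any $q$ sites, at least $q/3$ have the same value of $k\bmod3$, and their triples of packets are disjoint. So $G$ is $(3p)^{1/3}$-sparse. By Lemma 7, the fault set of every $\mathfrak M_\ell$ is $P_\ell^{-4\beta}$-sparse.

### 4.3 Sending a file

Let $h$ be the largest level with $T_h\le L$. Take the program of $\mathfrak M_h$ that consists of $\lceil L/T_h\rceil\le P_h^\beta$ identity instructions. It translates into $L'$ instructions of $\mathfrak M_0$, with $L\le L'\le2L$. Nodes $0,\dots,L-1$ execute the first $L$. The destination executes the rest without faults and applies the decoders.

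The initial state of $\mathfrak M_h$ has marker $P_h\mathbb Z$ and all other registers empty. Its tape holds the data in cells $0,\dots,J-1$ and is zero elsewhere. The source encodes this state down to $\mathfrak M_0$.

Call a cell of $\mathfrak M_h$ *hit* if it has a fault at some step. By a union bound over the steps, the set of hit cells is $P_h^{-3}$-sparse. By (R1), the marker stays correct on every cell that is not hit. By (R2), the tape on cell $K$ is then preserved unless one of the cells $K-2,\dots,K+2$ is hit.

Let $b=|I_h\cap[0,P_h)|$ and $\gamma=\varepsilon/(40C)$. Encode the file with an outer code of length $J$ over $b$-bit symbols and distance greater than $10\gamma J$. By the Gilbert–Varshamov bound it can carry $J(b-1-10\gamma b)$ bits.

Decoding succeeds unless at least $q=\lceil\gamma J\rceil$ of the $J+4$ relevant cells are hit. The error probability is therefore at most
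$$\binom{J+4}{q}P_h^{-3q}\le\Big(\frac{5e}{\gamma P_h^3}\Big)^{\lceil\gamma J\rceil}.$$
The base is below $1/2$ for small $\varepsilon$, and it tends to $0$ as $L\to\infty$. For bounded $L$, the exponent tends to infinity with $\kappa$. So the error probability tends to $0$ as $\kappa+L\to\infty$.

A cell of $\mathfrak M_h$ takes $nP_h/P_0$ channel uses. By (1), the number of file bits per channel use is at least
$$(C-\varepsilon/2)\Big(1-10\gamma-O\big((\log P_0)/P_0\big)\Big)\ge C-\varepsilon .$$

It remains to make the streams finite. The final data cells depend only on source packets within distance $L'$ of the data. The source sends just the data packets and $L'$ more on each side. The initial buffer contents of the relays do not affect the packets that are used. Each relay adds a delay of two packets, and rounding $J$ up costs at most $P_h/P_0\le T_h\le L$ packets. The total time is $\kappa/(C-\varepsilon)+O(nL)$. ∎

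### 4.4 Proof of Corollary 3

For unicast, apply (RC) with $\delta=\varepsilon$ and a common $n=\Theta(\varepsilon^{-2}\log(1/\varepsilon))$ on all links. Divide the payload of a link of capacity $C_e$ into $\lfloor C_e/\varepsilon\rfloor-1$ slots of $\lfloor\varepsilon n\rfloor$ bits. The integral max-flow min-cut theorem gives slot-disjoint paths whose total payload rate is $1-O(\varepsilon)$ times the min-cut.

Run the scheme above on each path, with $P_0=\lfloor\varepsilon n\rfloor-O(\log n)$ and $\gamma=\varepsilon$. Its analysis uses only the sparseness of the packet errors along that path. The loss in (1) is $O(\varepsilon)$, and the memory is $O(n)$ per incident link. Rescaling $\varepsilon$ gives the claim.

On a tree of depth $L$, every node at depth $s$ executes instruction $s+1$ and sends the result to all its children. Each receiver completes the program itself and decodes. ∎

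## 5. Proof of Theorem 2

We show that a relay with small memory must be able to denoise its input within a short window, even if the channel is made slightly worse. We then show that no code operating near capacity allows this.

Constants depend only on $W$. We merge inputs with identical rows of $W$, which does not change $C_L(B)$. Put
$$\theta=\min_xW(y^*|x),\qquad\delta=\frac{4\varepsilon}{C},\qquad T=\Big\lfloor\frac{\theta\ln(1/\varepsilon)}{2\delta^2}\Big\rfloor .$$
It suffices to prove $B=\Omega(T)$.

**Step 1: a good window.** Let $\mathbf X,\mathbf Y$ be the input and output sequences of link 1, and $\mathbf U,\mathbf Z$ those of link 2. By Fano's inequality and data processing, some code of length $n$, a multiple of $T$, has $I(\mathbf X;\mathbf Z)\ge n(C-\varepsilon)$.

Cut the sequences into windows $X^j,Y^j,U^j,Z^j$ of length $T$. Let $V^j$ consist of $Z^j$ and the state of the first relay at the end of window $j$. Given $(X^j,V^{<j})$, the pair $(Y^j,V^j)$ is independent of $\mathbf X$. Hence
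$$\sum_jI(X^j;V^j\mid V^{<j})=I(\mathbf X;V^1,V^2,\dots)\ge n(C-\varepsilon).$$
Also, $U^j$ is a function of $(Y^j,V^{<j})$, so
$$\begin{aligned}\sum_jI(Y^j;Z^j\mid X^j,V^{<j})&=\sum_j\big[H(Z^j\mid\mathbf X,V^{<j})-H(Z^j\mid U^j)\big]\\&\le H(\mathbf Z\mid\mathbf X)-H(\mathbf Z\mid\mathbf U)\\&=I(\mathbf U;\mathbf Z)-I(\mathbf X;\mathbf Z)\le n\varepsilon .\end{aligned}$$

By averaging, we may fix $j$ and condition on a value of $V^{<j}$ so that, dropping the index $j$,
$$TC-I(X;V)+I(Y;Z\mid X)\le2\varepsilon T .$$
Call this conditional law $\mathsf P$. Under $\mathsf P$, $Y$ is the output of $T$ uses of $W$ on $X$, and $V$ is generated from $Y$ by a fixed kernel. Thus $I(X;V)=I(X;Y)-I(X;Y\mid V)$ and $I(X;Y)\le TC$. It follows that
$$I(X;Y)\ge(C-2\varepsilon)T,\qquad I(X;Y\mid V)\le2\varepsilon T,\qquad I(Y;Z\mid X)\le2\varepsilon T.\tag{2}$$

**Step 2: a slightly worse channel.** Let $W'$ be $W$ with its output replaced by $y^*$ with probability $\delta$. Let $\mathsf P'$ use $W'$ from $X$ to $Y$, keeping the law of $X$ and the kernel from $Y$ to $V$. Primes refer to $\mathsf P'$.

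Each row of $W'$ has $\chi^2$-divergence at most $\delta^2/\theta$ from the corresponding row of $W$. So $\Lambda=d\mathsf P'/d\mathsf P$ satisfies
$$\mathsf E\Lambda^2\le(1+\delta^2/\theta)^T\le\varepsilon^{-1/2},\qquad D(\mathsf P'\|\mathsf P)\le\log\mathsf E\Lambda^2\le\log(1/\varepsilon).$$

Consider the information densities
$$\iota_1=\log\frac{\mathsf P(Y|X,V)}{\mathsf P(Y|V)}=\log\frac{\mathsf P(X|Y)}{\mathsf P(X|V)},\qquad \iota_2=\log\frac{\mathsf P(Y|X,Z)}{\mathsf P(Y|X)}=\log\frac{\mathsf P(Z|Y)}{\mathsf P(Z|X)}.$$
Put $b=\log|\mathcal Y|$. Each $\iota\in\{\iota_1,\iota_2\}$ satisfies
$$\mathsf E\iota\le2\varepsilon T,\qquad\mathsf E2^{-\iota}\le1,\qquad\mathsf E2^{\iota}\le2^{bT}.$$
The first bound is (2). The third follows by bounding the numerator in the first expression for $\iota$ by 1.

The first two bounds give $\mathsf E\iota^+\le2\varepsilon T+1$. The third gives $\mathsf E[((\iota-bT)^+)^2]\le2$, because $u^2\le2\cdot2^u$ for $u\ge0$. Write $\iota^+=\min(\iota^+,bT)+(\iota-bT)^+$. Since $\varepsilon T\ge1$,
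$$\|\iota^+\|_{L^2(\mathsf P)}\le\sqrt{bT(2\varepsilon T+1)}+\sqrt2=O(\sqrt\varepsilon\,T).$$
By Cauchy–Schwarz, $\mathsf E'\iota\le\mathsf E[\Lambda\iota^+]=O(\varepsilon^{1/4}T)$.

Nonnegativity of divergence and its chain rule give
$$I'(X;Y\mid V)\le\mathsf E'\log\frac{\mathsf P'(X|Y)}{\mathsf P(X|V)}\le D(\mathsf P'\|\mathsf P)+\mathsf E'\iota_1,\qquad I'(Y;Z\mid X)\le\mathsf E'\iota_2 .$$
As $V$ consists of $Z$ and at most $B$ further bits,
$$I'(X;Y\mid V)+I'(Y;V\mid X)\le B+O(\varepsilon^{1/4}T).\tag{3}$$

**Step 3: small memory forces denoising.** From now on, subscripts denote coordinates in the window. The rows of $W'$ are at pairwise $\ell_1$-distance at least a constant $\zeta>0$.

Under $\mathsf P'$, let $\nu_i$ be the law of $Y_i$ given $(X,V,Y_{<i})$, and let $\lambda_i$ be its law given $(V,Y_{<i})$. By the chain rule, the left side of (3) equals
$$\sum_i\mathsf E'\big[D(\nu_i\|\lambda_i)+D(\nu_i\|W'(\cdot|X_i))\big].$$
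Let $\hat X_i$ be an input whose row of $W'$ is closest to $\lambda_i$. It is a function of $(V,Y_{<i})$, hence a randomized function of $Y$.

If $\hat X_i\ne X_i$, then $\|\lambda_i-W'(\cdot|X_i)\|_1\ge\zeta/2$. One of these two laws is then at distance at least $\zeta/4$ from $\nu_i$. By Pinsker's inequality, the bracket above is at least $\zeta^2/32$. Therefore
$$\sum_i\mathsf P'(\hat X_i\ne X_i)\le\frac{32}{\zeta^2}\big(B+O(\varepsilon^{1/4}T)\big).\tag{4}$$

**Step 4: denoising is impossible.** Under $\mathsf P$, let $A$ be an independent random set that contains each coordinate independently with probability $s$. Put $\varphi(s)=I(X;Y_A\mid A)$. Then $\varphi(s)\le sTC$, and $\varphi(1)\ge(C-2\varepsilon)T$ by (2). By the mean value theorem, for some $s\in[1-\delta,1]$,
$$\frac{d\varphi}{ds}\ge T\Big(C-\frac{2\varepsilon}{\delta}\Big)=\frac{TC}2 .$$
On the other hand, differentiating the polynomial $\varphi$ gives
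$$\frac{d\varphi}{ds}=\sum_iI(X_i;Y_i\mid Y_{A\setminus\{i\}},A)\le\sum_iH(X_i\mid Y_{A\setminus\{i\}},A).$$
Since $s\ge1-\delta$, the outputs of $W'$ at the coordinates other than $i$ can be generated from $(Y_{A\setminus\{i\}},A)$. One discards further coordinates at random and writes $y^*$ at all missing ones. By data processing,
$$\sum_iH'(X_i\mid Y_{\ne i})\ge TC/2 .$$
By Fano's inequality and concavity, there is a constant $\eta>0$ such that any randomized estimators of the $X_i$ from the $Y_{\ne i}$ have error probabilities under $\mathsf P'$ that sum to at least $\eta T$.

One such estimator applies the randomized function $\hat X_i$ to $Y$ with its $i$th coordinate replaced by $y^*$. Given $X$ and $Y_{\ne i}$, the event $Y_i=y^*$ has $\mathsf P'$-probability at least $\theta$. Hence
$$\sum_i\mathsf P'(\hat X_i\ne X_i)\ge\theta\eta T .$$
Comparing with (4) gives $B\ge\big(\theta\eta\zeta^2/32-O(\varepsilon^{1/4})\big)T=\Omega(\varepsilon^{-2}\log(1/\varepsilon))$. ∎

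## 6. What remains open

The constants in Theorem 1 are enormous, so the construction is not a practical code. Each relay must be assigned one of finitely many instructions according to its position, and we do not prove the theorem for completely identical relays. Corollary 3 does not cover multicast networks in which different flows must be coded together.
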